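# The Holographic Content of a Single Mass Measurement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing proofs that a neighbourhood of spatial infinity holds all the information in an asymptotically flat spacetime use the exact projector onto zero energy, or the whole algebra generated by the ADM Hamiltonian. We show that much less is needed, and we determine exactly how much. An observer applies one unitary in an arbitrarily short interval of null infinity and then reads one bit from a fixed detector, which clicks with probability $g(E)$ when the ADM mass is $E$. We prove that the click probabilities determine every pure or mixed state of the radiation if and only if $g$ lies outside an explicit class of entire functions. Every nontrivial yes/no question about the mass suffices, and so does a threshold blurred by Gaussian noise of any width. On the other hand, some strictly increasing and arbitrarily sharp detectors fail to distinguish two orthogonal states. The classification extends to massive fields and to sectors with memory, which have no zero-energy state.

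## 1 Introduction

The Hamiltonian of a gravitating system can be measured at infinity. Building on work of Marolf [1], Laddha, Prabhu, Raju and Shrivastava [2] used this fact to argue that any two states of massless particles can be distinguished near the past boundary $\mathcal I^+_-$ of future null infinity. Their proof builds every operator from terms $A P_0 B$, together with operators that relabel the soft vacua. Here $A$ and $B$ are localized near $\mathcal I^+_-$, and $P_0$ projects onto zero energy.

This asks a great deal of the observer. Flat space has no gap, so measuring $P_0$ takes infinite energy resolution. If the radiation carries memory, there is no zero-energy state and $P_0$ vanishes.

Later work has kept a comparable requirement. The protocols of [3] in AdS and of [4] in flat space apply unitaries and then test for the vacuum. They treat low-energy pure states, and [4] allows a thin energy band as an approximation to $P_0$. The argument of [5] uses the full set of correlators of the energy with boundary fields. Chen, Penington, Satishchandran and Tabor [6] have recently constructed algebras at spatial infinity and at cuts of $\mathcal I^+$, including massive fields. Their reconstruction uses the von Neumann algebra generated by the fields and the mass, and so has arbitrary products of time evolutions at its disposal. The physical meaning and the cost of such precise operations have been examined in [7, 8].

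In this paper we fix one mass detector, of arbitrary quality, and read it once in each run of the experiment. We prove the following.

1. Unless the response function of the detector belongs to a special class, which we call *blind*, its click probabilities after a local unitary determine the state. No bound on the energy and no assumption of purity is needed.
2. For every blind detector, there are two orthogonal states that no such experiment can distinguish.
3. Both statements persist when massive fields are added, and in sectors with memory.

A blind response is in particular an entire function of exponential type. So the first result applies to thresholds, to energy windows and to the usual models of noise. The projector $P_0$ is one special case.

We work in the asymptotically quantized theory [9], which is also the semiclassical setting of [2]. The one gravitational input is that the generator of translations along $\mathcal I^+$ is the ADM mass, and is therefore available to a distant observer. Within this setting our statements are theorems. We make no claim about an ultraviolet completion.

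Section 2 fixes the setting. Section 3 proves the first two results and gives examples, and Section 4 proves the third. Two lemmas from classical analysis are proved in the appendices. Everything has a counterpart on $\mathcal I^-$.

## 2 Background

### 2.1 Radiative data and the Hilbert space

Expand the news tensor, and the $u$-derivative of the radiative data of any massless scalars, in a real orthonormal basis of angular profiles. This gives infinitely many independent *modes* $N_j(u)$, $j=0,1,2,\dots$. After a constant rescaling, the smeared fields are
$$
N_j(f)=\int_0^\infty\!\sqrt\omega\,\big[\hat f(\omega)a_j^\dagger(\omega)+\hat f(-\omega)a_j(\omega)\big]d\omega,\qquad \hat f(\omega)=\int f(u)e^{i\omega u}du ,
$$
and they obey
$$
[N_j(f),N_l(h)]=2\pi i\,\delta_{jl}\int f h'\,du. \tag{1}
$$
They act irreducibly on a Fock space $\mathcal F$ with vacuum $\Omega$. The ADM Hamiltonian is
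$$
H=\sum_j\int_0^\infty\omega\,a_j^\dagger(\omega)a_j(\omega)\,d\omega\ \ge 0 ,
$$
and $e^{iHt}N_j(u)e^{-iHt}=N_j(u+t)$.

The spectral measure $\Pi(dE)$ of $H$ has the atom $P_0=|\Omega\rangle\langle\Omega|$ at $E=0$, and is equivalent to Lebesgue measure on $(0,\infty)$. The same holds for the spectral measure $\Pi_*$ of the Hamiltonian $H_*$ of a single mode. We therefore identify two functions of the energy if they agree at $0$ and almost everywhere.

The space $\mathcal F$ is one of the soft sectors of [2]. We restore the other sectors in Section 3.3.

### 2.2 Algebras and detectors

Throughout, $I$ is a nonempty open interval of retarded time that is bounded above. It may be very short, or it may be the half-line $(-\infty,-1/\epsilon)$ used in [2].

**Definition 1.** $\mathcal A(I)$ is the von Neumann algebra generated by the Weyl operators $W_j(f)=e^{iN_j(f)}$, with $f$ real, smooth and compactly supported in $I$.

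This algebra does *not* contain $H$ or the mass aspect. We use two standard facts. The translates of $\mathcal A(I)$ together generate $B(\mathcal F)$. The operators of a single mode in $I$ create a dense subspace of that mode's Fock space from the vacuum, by the Reeh–Schlieder theorem [10].

**Definition 2.** A *detector* is a Borel function $g:[0,\infty)\to[0,1]$. Its click probability in the state $\rho$, after a unitary $U\in\mathcal A(I)$, is $\operatorname{tr}\big(U\rho U^\dagger g(H)\big)$. The detector is *complete* if these numbers, as $U$ varies, determine every density matrix $\rho$.

**Definition 3.** A detector is *blind* if it is the restriction of an entire function $g$ of exponential type with the following two properties.

- **(B1)** $\limsup_{x\to+\infty}x^{-1}\log|g(-x)|\le0$.
- **(B2)** There is a nonzero $k\in L^1(0,\infty)$ with $\int_0^\infty k(E)g(E+\omega)\,dE=0$ for all $\omega\ge0$.

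For a finite measure or an integrable function on $[0,\infty)$, we write $\mathcal L\mu(\zeta)=\int e^{-\zeta E}\mu(dE)$, with $\operatorname{Re}\zeta\ge0$. Closures of sets of operators are ultraweak. Thus a subspace is dense precisely when no nonzero trace-class operator annihilates it.

## 3 Holographic information from a single detector

### 3.1 Complete detectors

**Result 1.** *If $g$ is not blind, the operators $U^\dagger g(H)U$, with $U\in\mathcal A(I)$ unitary, span a dense subspace of $B(\mathcal F)$. In particular, $g$ is complete.*

The idea is that the observer can inject energy through a mode of very high angular momentum, which is almost uncorrelated with the state under study. This replaces $g(E)$ by its shifts $g(E+\omega)$. A Tauberian theorem then tells us what can be assembled from the shifts. We need three lemmas.

**Lemma 1.** *Let $R,S$ be bounded operators on the Fock space of one mode, and let $R_j,S_j$ be their copies on mode $j$. For every bounded Borel function $\gamma$,*
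$$
\lim_{j\to\infty}R_j^\dagger\,\gamma(H)\,S_j=\int\gamma(H+\omega)\,m(d\omega),\qquad m(d\omega)=\langle R\Omega|\Pi_*(d\omega)|S\Omega\rangle ,
$$
*in the ultraweak topology.*

Take two vectors in which all modes beyond the $n$th are empty. For $j>n$, the operators $R_j$ and $S_j$ simply replace the vacuum of mode $j$ by $R\Omega$ and $S\Omega$. Since $H$ is additive over modes, the matrix elements of the two sides then agree exactly. Such vectors are dense, and the sequence is bounded in norm. ∎

The next lemma is a version of the analyticity argument of [2], with $P_0$ replaced by any rapidly decreasing function.

**Lemma 2.** *Suppose that $\gamma(H)\neq0$ and $|\gamma(E)|\le Ce^{-\beta E}$ for some $\beta>0$. If $X$ is trace class and $\operatorname{tr}(XA\gamma(H)B)=0$ for all $A,B\in\mathcal A(I)$, then $X=0$.*

Choose a bounded interval $I_0$ with closure in $I$, and operators $A_1,\dots,A_n\in\mathcal A(I_0)$. Write $A(t)=e^{iHt}Ae^{-iHt}$, $s_1=t_1$ and $s_i=t_i-t_{i-1}$. Then
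$$
\operatorname{tr}\big(XA_1(t_1)\cdots A_n(t_n)\gamma(H)B\big)=\operatorname{tr}\big(Xe^{iHs_1}A_1\cdots e^{iHs_n}A_n\,e^{-iH\sum_i s_i}\gamma(H)B\big)
$$
vanishes when all the $s_i$ are small. In each variable separately, it is continuous on the strip $0\le\operatorname{Im}s_i\le\beta/2$ and analytic in the interior. Such a function cannot vanish on a real interval without vanishing identically. Treating the variables in turn, we find that the trace vanishes for all real $t_i$.

The translates of $\mathcal A(I_0)$ generate $B(\mathcal F)$, so $\gamma(H)BX=0$ for every $B\in\mathcal A(I)$. The same continuation, applied to matrix elements of the adjoint $X^\dagger B^\dagger\bar\gamma(H)$, extends this identity to every $B\in B(\mathcal F)$. Since $\gamma(H)\ne0$, it follows that $X=0$. ∎

To state the third lemma, define
$$
J=\Big\{k\in L^1(0,\infty):\int_0^\infty k(E)g(E+\omega)\,dE=0\ \text{ for all }\omega\ge0\Big\}.
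$$
This is a closed ideal under convolution. Let $Z$ be the set of common zeros, in $\operatorname{Re}\zeta\ge0$, of the functions $\mathcal Lk$ with $k\in J$.

**Lemma 3.** *For every detector, at least one of the following holds.*

- *(i) $Z$ contains a point with positive real part.*
- *(ii) There is an $\ell>0$ such that every $k\in J$ vanishes almost everywhere on $(0,\ell)$.*
- *(iii) $Z$ contains points $it_n$ with $t_n$ real and $|t_n|\to\infty$.*
- *(iv) $g$ agrees almost everywhere with a blind detector $\tilde g$.*

We derive this from Nyman's theorem in Appendix A.

**Proof of Result 1.** Let $\mathcal U$ be the closed span of the operators $U^\dagger g(H)U$. It is invariant under conjugation by the unitaries of $\mathcal A(I)$.

Fix a real test function $f_0\neq0$ supported in $I$. Let $\mu$ be the energy distribution of the single-mode coherent state $W(f_0)\Omega$. This is the compound Poisson distribution with
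$$
\mathcal L\mu(\zeta)=\exp\int_0^\infty\omega|\hat f_0(\omega)|^2\,(e^{-\zeta\omega}-1)\,d\omega .
$$
It consists of an atom $\mu_0<1$ at zero and an absolutely continuous part. Its support is unbounded, and $|\mathcal L\mu(\zeta)|<1$ for $\zeta\ne0$. Put
$$
g_1(E)=\int g(E+\omega)\,\mu(d\omega)-g(E),\qquad Y=g_1(H).
$$

*Step 1: $AYB\in\mathcal U$ for all $A,B\in\mathcal A(I)$.* Let $P\in\mathcal A(I)$ be a projector built from the first $n$ modes. For $j>n$, the operators
$$
U_\pm=(1-P)\pm PW_j(f_0),\qquad V_\pm=(1-P)\pm P
$$
are unitaries in $\mathcal A(I)$, and
$$
\tfrac12\sum_\pm\big(U_\pm^\dagger g(H)U_\pm-V_\pm^\dagger g(H)V_\pm\big)=P\big(W_j(f_0)^\dagger g(H)W_j(f_0)-g(H)\big)P .
$$
Sending $j\to\infty$ and using Lemma 1 gives $PYP\in\mathcal U$. We may replace $P$ by $1$ or by $1-P$, so
$$
PY+YP=Y+PYP-(1-P)Y(1-P)\in\mathcal U .
$$
Differentiating $e^{isP}Ye^{-isP}$ at $s=0$ shows that $PY-YP\in\mathcal U$ as well. Hence $PY\in\mathcal U$.

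These projectors span a dense subspace of $\mathcal A(I)$, so $AY\in\mathcal U$ for every $A\in\mathcal A(I)$. For unitary $V\in\mathcal A(I)$ we then have $AYV=V^\dagger(VAY)V\in\mathcal U$. Unitaries span the algebra, which completes the step.

*Step 2: shifting the energy.* Suppose that a trace-class operator $X$ annihilates $\mathcal U$. For $A,B\in\mathcal A(I)$, define the finite complex measure
$$
\nu(dE)=\operatorname{tr}\big(XA\,\Pi(dE)B\big)
$$
and the bounded function $\Gamma(\omega)=\int g_1(E+\omega)\,\nu(dE)$.

Let $R,S$ be single-mode operators localized in $I$. By Step 1, $\operatorname{tr}(XAR_j^\dagger YS_jB)=0$. In the limit $j\to\infty$, Lemma 1 turns this into
$$
\langle R\Omega|\Gamma(H_*)|S\Omega\rangle=0 .
$$
The Reeh–Schlieder property gives $\Gamma(H_*)=0$, that is,
$$
\Gamma(0)=0,\qquad\Gamma(\omega)=0\ \text{ for almost every }\omega>0. \tag{2}
$$
Now set $\sigma=\nu*\mu-\nu$, so that $\Gamma(\omega)=\int g(E+\omega)\,\sigma(dE)$. Integrating (2) against the shifts of any $k\in L^1(0,\infty)$, we obtain
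$$
\sigma*k\in J. \tag{3}
$$
In particular, $\mathcal L\sigma=(\mathcal L\mu-1)\mathcal L\nu$ vanishes on $Z$. Therefore
$$
\mathcal L\nu(\zeta)=0\qquad\text{for }\zeta\in Z\setminus\{0\}. \tag{4}
$$

*Step 3: the four alternatives.* In each case of Lemma 3 we find a function $\gamma$, independent of $A$ and $B$, that satisfies the hypotheses of Lemma 2 and has $\int\gamma\,d\nu=0$. This forces $X=0$.

In case (i), equation (4) allows us to take $\gamma(E)=e^{-\zeta E}$ with $\operatorname{Re}\zeta>0$.

In case (ii), let $k$ in (3) approach a delta function. Then $\sigma$ vanishes on $[0,\ell)$, so $\nu=\nu*\mu$ there. Hence
$$
|\nu|([0,\ell))\le\mu([0,\ell))\,|\nu|([0,\ell)).
$$
Since $\mu([0,\ell))<1$, the measure $\nu$ vanishes on $[0,\ell)$. We take $\gamma$ to be the indicator function of that interval.

In case (iii), equation (4) gives $\int e^{-it_nE}\nu(dE)=0$. The measure $\nu$ is absolutely continuous away from zero, so the Riemann–Lebesgue lemma gives $\nu(\{0\})=0$. We take $\gamma(H)=P_0$.

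In case (iv) we must have $g(0)\ne\tilde g(0)$, since $g$ is not blind. Define $\tilde\Gamma$ like $\Gamma$, with $\tilde g$ in place of $g$. Then
$$
\Gamma(\omega)-\tilde\Gamma(\omega)=(\mu_0-1)\int(g-\tilde g)(E+\omega)\,\nu(dE).
$$
By Fubini's theorem this vanishes for almost every $\omega$. The function $\tilde\Gamma$ is continuous, so (2) implies that it vanishes identically. Setting $\omega=0$ now gives $(g(0)-\tilde g(0))\,\nu(\{0\})=0$, and we again take $\gamma(H)=P_0$. ∎

### 3.2 Blind detectors

The exceptions in Result 1 are real. They persist even if arbitrary local operators are allowed on both sides of the detector.

**Result 2.** *If $g$ is blind, there are two orthogonal pure states that assign equal expectation values to $A$ and to $A\,g(H)B$, for all $A,B\in\mathcal A(I)$. In particular, $g$ is not complete.*

The two states will differ in the relative sign between a one-graviton state and a squeezed state. The construction rests on the fact that the values of a blind function at negative energy are controlled by its values at positive energy. Let $\mathcal V$ be the complex linear span of the constant function and the entire functions $w\mapsto g(E+w)$, $E\ge0$. Let $T$ be the exponential type of $g$.

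**Lemma 4.** *There are constants $C,c$ and an integrable function $p$ on $(0,\infty)$, with $(1+s)^{-2}\le p(s)\le2$, such that every $\gamma\in\mathcal V$ obeys*
$$
|\gamma(w)|\le C\,e^{T|\operatorname{Im}w|+c\sqrt{|w|}}\int_0^\infty|\gamma(s)|\,p(s)\,ds\qquad\text{for all }w\in\mathbb C. \tag{5}
$$

The proof is in Appendix B.

**Proof of Result 2.**

*Step 1: a wave packet in the future of $I$.* For a small $\varepsilon>0$, to be fixed below, put
$$
q(\omega)=\frac{p(\omega)}{\omega+\sqrt\omega}\quad(\omega>0),\qquad q(\omega)=\varepsilon\,e^{-|\omega|^{2/3}}\quad(\omega<0).
$$
Both $q$ and $(\log q)/(1+\omega^2)$ are integrable. So there is an outer function $O$ in the Hardy space $H^2$ of the upper half-plane with $|O|^2=q$ on the real axis [11]. Let $u_0=\sup I$, and define test functions $f$ and $f_\gamma$, for $\gamma\in\mathcal V$, by
$$
\hat f(\omega)=e^{i(T+u_0)\omega}O(\omega),\qquad\hat f_\gamma=\gamma\hat f .
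$$
The bound (5), together with the boundedness of $\gamma$ on the positive axis, shows that $\int(1+|\omega|)|\hat f_\gamma|^2d\omega<\infty$.

It also shows that $e^{iTw}\gamma(w)$ becomes bounded in the upper half-plane after multiplication by the bounded outer function $\exp[-\sqrt2\,c\,(-iw)^{1/2}]$. Thus $e^{iTw}\gamma O$ is in the Smirnov class. Its boundary values are square integrable, so it belongs to $H^2$ [11]. By the Paley–Wiener theorem, *every $f_\gamma$ is supported in $u\ge u_0$.*

Combine two graviton modes into the complex field $\Phi=(N_1+iN_2)/\sqrt2$. In terms of the independent oscillators $b=(a_1-ia_2)/\sqrt2$ and $d=(a_1+ia_2)/\sqrt2$,
$$
\Phi(f_\gamma)=\int_0^\infty\big[\gamma^+(\omega)b^\dagger(\omega)+\gamma^-(\omega)d(\omega)\big]d\omega,\qquad\gamma^\pm(\omega)=\sqrt\omega\,\hat f(\pm\omega)\gamma(\pm\omega).
$$
Let $\mathcal D$ be the domain of the square root of the number operator of these two modes. The operators $\Phi(f_\gamma)$ and $\Phi(f_\gamma)^\dagger$ are defined on $\mathcal D$, and $\mathcal D$ is preserved by Weyl operators and by $g(H)$. By (1) and the support property, $\Phi(f_\gamma)$ and its adjoint commute on $\mathcal D$ with all Weyl operators in $I$.

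*Step 2: a state annihilated by every $\Phi(f_\gamma)^\dagger$.* The Cauchy–Schwarz inequality gives
$$
\int_0^\infty|\gamma|\,p\,ds\le\|\gamma^+\|_2\Big(\int_0^\infty p(s)\,(1+s^{-1/2})\,ds\Big)^{1/2}.
$$
Combining this with (5), we find
$$
|\gamma^-(\omega)|\le C'\sqrt{\varepsilon\omega}\;e^{c\sqrt\omega-\omega^{2/3}/2}\,\|\gamma^+\|_2 , \tag{6}
$$
where $C'$ is independent of $\gamma$ and $\varepsilon$.

So $K:\gamma^+\mapsto\gamma^-$ is a well-defined bounded linear map. Extend it by continuity, and by zero on the orthogonal complement of its domain. For an orthonormal family $\{x_n\}$ in its original domain, (6) bounds $\sum_n|Kx_n(\omega)|^2$ by the square of the coefficient of $\|\gamma^+\|_2$. That square is integrable in $\omega$. Hence $K$ is Hilbert–Schmidt, and we choose $\varepsilon$ so that its Hilbert–Schmidt norm is less than one.

Write its singular value decomposition as $Ke_n=\kappa_nv_n$. With $b^\dagger(x)=\int x\,b^\dagger$ and $d^\dagger(x)=\int x\,d^\dagger$, define
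$$
\xi=\exp\Big(-\sum_n\kappa_n\,b^\dagger(e_n)\,d^\dagger(\bar v_n)\Big)\Omega,\qquad\eta=\Phi(f)\Omega .
$$
Since $\sum_n\kappa_n^2<1$, the vector $\xi$ has finite norm and finite mean particle number. It satisfies $b(x)\xi=-d^\dagger(\overline{Kx})\xi$, where $b(x)=b^\dagger(x)^\dagger$. Taking $x=\gamma^+$ gives
$$
\Phi(f_\gamma)^\dagger\xi=0\qquad\text{for all }\gamma\in\mathcal V. \tag{7}
$$

*Step 3: the detector preserves the constraint.* Let $A$ be a product of Weyl operators in $I$. By Step 1, $\xi'=A^\dagger\xi$ also satisfies (7). We claim that
$$
\Phi(f)^\dagger g(H)\,\xi'=0. \tag{8}
$$

Represent $\xi'$ as a wavefunction of a configuration $\mathbf x$ with total energy $E(\mathbf x)$. The configuration lists the frequencies of $m$ quanta of type $b$, the frequencies $\omega_1,\dots,\omega_n$ of the quanta of type $d$, and variables that diagonalize the energy of all other modes. For $\gamma=g(E+\cdot)$, equation (7) reads
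$$
\begin{aligned}
0={}&\sqrt{m+1}\int_0^\infty\!\sqrt\omega\;\overline{\hat f(\omega)}\,g(E+\omega)\,\xi'(\mathbf x\cup\omega)\,d\omega\\
&+\frac1{\sqrt n}\sum_{i=1}^n\sqrt{\omega_i}\;\overline{\hat f(-\omega_i)}\,g(E-\omega_i)\,\xi'(\mathbf x\setminus\omega_i).
\end{aligned}
$$
Here a $b$ quantum is added in the first term, and a $d$ quantum is removed in the second, which is absent if $n=0$. We have used that $g$ is real on the real axis.

For almost every $\mathbf x$, this identity holds simultaneously for all rational $E\ge0$. By dominated convergence it then holds for all $E\ge0$, and we may set $E=E(\mathbf x)$. In each term, the argument of $g$ is now the energy of the configuration at which $\xi'$ is evaluated. The identity has become (8).

Finally, let $B$ be another product of Weyl operators in $I$. Since $B\eta=\Phi(f)B\Omega$, equations (7) and (8) give
$$
\langle\xi|A|\eta\rangle=\langle\Phi(f)^\dagger\xi'|\Omega\rangle=0,\qquad
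\langle\xi|A\,g(H)B|\eta\rangle=\langle\Phi(f)^\dagger g(H)\xi'|B\Omega\rangle=0 .
$$
By linearity and weak continuity in $A$ and in $B$ separately, both identities extend to all of $\mathcal A(I)$. Taking adjoints gives the same identities with $\xi$ and $\eta$ exchanged. In particular $\xi\perp\eta$, and the two states
$$
\psi_\pm=\frac1{\sqrt2}\Big(\frac\xi{\|\xi\|}\pm\frac\eta{\|\eta\|}\Big)
$$
have the required properties. ∎

### 3.3 Examples and subtleties

**Sharp questions.** A continuous function that takes only the values $0$ and $1$ is constant. So every spectral projector of $H$, other than $0$ and $1$, is complete. It is enough to ask whether the mass exceeds a solar mass, or any other fixed positive value.

**Noisy detectors.** The blurred threshold $\frac12\big[1+\operatorname{erf}((E-E_0)/s)\big]$ is not of exponential type. It is therefore complete for every $E_0$ and every width $s$. The same reasoning applies to a Gaussian window, and a logistic response is complete because it is not entire. The response $1-e^{-E/s}$ is complete because it violates (B1).

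The band-limited response $(\sin E/E)^2$ is complete because it violates (B2). Indeed, the integral in (B2) is entire in $\omega$, so it would vanish on the whole real line. The Fourier transform of $k$ would then vanish on an interval, which is impossible for a nonzero function supported on a half-line.

**Resolution is not the criterion.** Every detector that extends to an entire function with $|g(w)|\le Ce^{c\sqrt{|w|}}$ is blind. To check (B2), note that $x\mapsto g(x^2+\omega)$ is even, bounded on the real axis, and of exponential type at most $c$. Its Fourier transform is thus supported in $[-c,c]$. Choose a nonzero even Schwartz function $\phi$ whose Fourier transform vanishes near $[-c,c]$. Then $k(E)=\phi(\sqrt E)/\sqrt E$ satisfies (B2).

As an example, let $F_n(x)=(\sin nx/x)^4$, fix $E_0>0$, and set
$$
g^{(n)}(E)=c_n\int_0^E\big[F_n(\sqrt s-\sqrt{E_0})+F_n(\sqrt s+\sqrt{E_0})\big]ds ,
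$$
with $c_n$ chosen so that $g^{(n)}(\infty)=1$. The integrand is even in $\sqrt s$, so it is entire in $s$, and it has the growth just described. Each $g^{(n)}$ increases strictly from $0$ to $1$, and the sequence tends to a sharp threshold at $E_0$. Every one of these detectors is blind, although a Gaussian detector of far worse resolution is complete.

**One reading versus an algebra.** If $g(H)$ is not a multiple of the identity, it has a nontrivial spectral projector. By Result 1, $\mathcal A(I)$ and $g(H)$ then generate $B(\mathcal F)$ as a von Neumann algebra, even when $g$ is blind. Result 2 is therefore consistent with [2, 6]. The distinction between complete and blind detectors disappears once arbitrary products are allowed.

**Soft vacua.** The Hilbert space of [2] is a sum of copies of $\mathcal F$, which we write as $\mathcal H_{\rm soft}\otimes\mathcal F$. The news and $H$ act on the second factor. Consider an exponential of the constant shear mode times an exponential of the supertranslation charges. Such a *soft operator* has the form $S\otimes V$, where $S$ is a Weyl operator and $V$ is the unitary generated by the hard charges.

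Assume, as in the description of the vacua in [2], that the operators $S$ act irreducibly on $\mathcal H_{\rm soft}$. Their span is then dense. By Result 1, a trace-class operator that annihilates every $(S\otimes V)\,U^\dagger g(H)U$ annihilates $S\otimes B(\mathcal F)$ for every $S$, and so it vanishes. Thus the first result of [2] holds on the full Hilbert space with one insertion of any non-blind $g(H)$ in place of $P_0$. We claim no saving in the measurement of the soft labels themselves.

## 4 Massive particles and memory

Massive fields do not reach $\mathcal I^+$, but they can be probed at large distances [6, 12]. We add finitely many free massive scalars, include their energy in $H$, and adjoin to $\mathcal A(I)$ their Weyl operators in some open spacetime region. This region may be arbitrarily small and arbitrarily far away.

Radiation with nonzero memory $\int N_{AB}\,du$ is described by a representation inequivalent to the vacuum one [9, 13]. Take the memory to be square integrable on the sphere, and choose the angular basis so that it lies entirely in mode $0$. The representation is obtained by replacing $N_0(u)$ with $N_0(u)-2\pi h'(u)$ on the same Fock space. Here $h$ is a smooth real step whose height fixes the memory. Its shape does not affect the representation up to equivalence, so we take $h'$ to be compactly supported in $I$. The Weyl operators change only by phases, and $\mathcal A(I)$ is unchanged.

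**Result 3.** *Results 1 and 2 remain true after massive fields are added as above. If $I$ is a half-line, they also hold in every sector with nonzero memory, with or without massive fields. In such a sector, detectors that agree almost everywhere are identified.*

**Proof of Result 3.** First consider massive fields alone. The Hamiltonian is still nonnegative, with a unique vacuum and otherwise absolutely continuous spectrum. By the timelike tube theorem [14], the time translates of the massive fields in any open region act irreducibly, so Lemma 2 holds. Lemma 1 is unaffected. In the proof of Result 1 we count the massive fields among the "first $n$ modes". In the proof of Result 2 we count them among the "other modes". Both proofs then apply as written.

In a memory sector we must construct the Hamiltonian, which is of van Hove type [15]. Put $v(\omega)=i\,\widehat{h'}(\omega)/\sqrt\omega$ for $\omega>0$. This function fails to be square integrable only at $\omega=0$. Let $v_\lambda$ be its restriction to $\omega>\lambda$, and let
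$$
W_\lambda=\exp\,i\big[a_0^\dagger(v_\lambda)+a_0(v_\lambda)\big].
$$
As $\lambda\to0$, the function $(e^{i\omega t}-1)v_\lambda$ converges in $L^2$, and the phase $\int|v_\lambda|^2\sin\omega t\,d\omega$ converges. So the groups $W_\lambda^\dagger e^{iHt}W_\lambda$ converge strongly to
$$
e^{iH_ht}=e^{i\theta(t)}\,W_0(h_t-h)\,e^{iHt}=e^{i\theta(t)}\,e^{iHt}\,W_0(h-h_{-t}), \tag{9}
$$
where $h_t(u)=h(u-t)$, $\theta$ is real, and $W_0$ denotes the Weyl operator of mode $0$. The generator $H_h$ translates the shifted news, and it is nonnegative because each $W_\lambda^\dagger HW_\lambda$ is.

The spectrum of $H_h$ reaches zero, since the mean energy of $W_\lambda^\dagger\Omega$ is $\int_0^\lambda\omega|v|^2d\omega$. It is also purely absolutely continuous. To see this, split off the frequencies above $\lambda$ in mode $0$. On that tensor factor $H_h$ is a displaced free Hamiltonian, whose spectrum is absolutely continuous apart from one coherent ground state. A vector in the singular subspace must therefore have this factor in that coherent state, for every $\lambda$. The corresponding projectors tend strongly to zero, because $\|v_\lambda\|_2\to\infty$. So the singular subspace is trivial.

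Lemmas 1 and 2, and the first two steps in the proof of Result 1, now apply with $H_h$ in place of $H$. Cases (i) and (ii) of Step 3 are unchanged. Case (iv) is excluded by hypothesis.

In case (iii) we obtain $\operatorname{tr}(XAe^{-it_nH_h}B)=0$ for all $A,B\in\mathcal A(I)$. Since $I$ is a half-line, $h_t-h$ is supported in $I$ for $t<0$, and $h-h_{-t}$ is supported in $I$ for $t>0$. So one of the two Weyl operators in (9) can be absorbed into $A$ or $B$. This gives $\operatorname{tr}(XAe^{-it_nH}B)=0$ for the *undisplaced* Hamiltonian. The Riemann–Lebesgue lemma and Lemma 2, both applied to $H$, then give $X=0$.

The proof of Result 2 uses only modes $1$ and $2$, and applies without change. ∎

## 5 Conclusion

**Summary of results.** We have classified the mass detectors that reveal the state of the radiation after one local unitary. A detector is complete exactly when it is not blind, and the answer does not depend on the length of the interval in which the observer acts. Holographic storage of information in flat space therefore requires neither a sharp measurement of the energy nor the existence of a vacuum state.

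**Comparison with other work.** The use of boundary unitaries followed by an energy measurement comes from [3, 4], and the analytic continuation in Lemma 2 follows [2]. The use of a Tauberian theorem to decide informational completeness has a precedent in the theory of phase-space observables, where Wiener's theorem plays this role [16]. There the full group of displacements is available. Here the unitaries are confined to $I$ and the energy can only be shifted upwards, which leads to the half-line algebra and to the blind class. To our knowledge, the classification and the states of Section 3.2 are new.

**Limitations and future directions.** Our results assume exact click probabilities. They give no bound on the number of runs, and the proof uses analytic continuation and modes of arbitrarily high angular momentum. A quantitative version would show how the cost of reconstruction depends on the detector. The states $\psi_\pm$ are normalizable, but we have not shown that they can always be chosen with finite mean energy. Finally, we have not treated the Bondi mass at a finite cut, or perturbations of an eternal black hole. It would be interesting to know which detectors suffice for the algebras constructed for those settings in [6].

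## Appendix A: Proof of Lemma 3

The characters of the convolution algebra $L^1(0,\infty)$ are the maps $k\mapsto\mathcal Lk(\zeta)$ with $\operatorname{Re}\zeta\ge0$. We use the following theorem [17].

*Nyman's theorem. Suppose that the Laplace transforms of the elements of a closed ideal in $L^1(0,\infty)$ have no common zero in $\operatorname{Re}\zeta\ge0$. Suppose also that there is no interval $(0,\ell)$ on which all its elements vanish. Then the ideal is all of $L^1(0,\infty)$.*

Assume that (i), (ii) and (iii) fail. Then $Z$ is a compact subset of the imaginary axis, and $J\ne0$, so (B2) holds. If $Z$ is empty, Nyman's theorem gives $g=0$ almost everywhere, which is case (iv). We therefore assume that $Z$ is nonempty.

The characters of the Banach algebra $Q=L^1(0,\infty)/J$ are the points of $Z$. In the unitization of $Q$, the class of the function $e^{-E}$ has spectrum
$$
\{0\}\cup\{(1+\zeta)^{-1}:\zeta\in Z\},
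$$
in which $0$ is isolated. The Riesz projection for the nonzero part is an idempotent $e\in Q$ on which every character equals $1$.

The preimage of $eQ$ in $L^1(0,\infty)$ is a closed ideal that contains $J$ and has no common zero. It satisfies the support hypothesis because (ii) fails. By Nyman's theorem $eQ=Q$, so $e$ is a unit for $Q$.

The ideal $J$ is invariant under right translations, and translation is continuous in $L^1$. So $e_\omega=\delta_\omega*e$, for $\omega\ge0$, is a norm-continuous semigroup in $Q$ that starts at the unit. Hence $e_\omega=\exp(-\omega D)$ for some $D\in Q$. Applying the character $\zeta$ shows that it takes the value $\zeta$ on $D$. Since $Z$ is purely imaginary, $\exp D$ has spectral radius one.

Integration against $g$ annihilates $J$, and so defines a bounded functional $\langle g,\cdot\rangle$ on $Q$. The function
$$
\tilde g(w)=\langle g,\exp(-wD)\rangle
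$$
is entire and of exponential type. It satisfies (B1) by the spectral radius formula.

The class of any $k\in L^1(0,\infty)$ equals $k*e=\int k(\omega)e_\omega\,d\omega$. Therefore $\int kg=\int k\tilde g$ for every $k$, and $g=\tilde g$ almost everywhere. This is case (iv). ∎

## Appendix B: Proof of Lemma 4

The argument uses Carleman's method of continuing a Laplace transform with the help of an annihilating function, followed by a subharmonic estimate.

Take $k$ as in (B2). Replacing it by $k-\delta_1*k$, which is still nonzero, we may assume that it also annihilates constants. Normalize it so that $\|k\|_1=1$, and set
$$
p(s)=\frac1{(1+s)^2}+\int_s^\infty\frac{|k(E)|}{(1+E-s)^2}\,dE .
$$
Then $p$ is integrable and $(1+s)^{-2}\le p(s)\le2$. Let $\gamma\in\mathcal V$ be nonzero, and normalize it so that $\int_0^\infty|\gamma|\,p\,ds=1$. None of the constants $C_i$ below depends on $\gamma$.

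**The Borel transform.** The function $\gamma$ has type at most $T$ and grows subexponentially in both real directions. By Pólya's theorem [18], its Borel transform $G$ is analytic outside the segment $\Sigma=[-iT,iT]$, and
$$
\gamma(w)=\frac1{2\pi i}\oint G(z)e^{zw}dz \tag{10}
$$
for any contour that winds once around $\Sigma$. Explicitly,
$$
G(z)=\int_0^\infty\gamma(s)e^{-zs}ds\quad(\operatorname{Re}z>0),\qquad G(z)=-\int_{-\infty}^0\gamma(s)e^{-zs}ds\quad(\operatorname{Re}z<0).
$$

Since $\gamma$ is bounded on the positive axis, the Phragmén–Lindelöf theorem in the first and fourth quadrants shows that it is bounded on every horizontal half-strip extending to the right. So $\omega\mapsto\int k(E)\gamma(E+\omega)\,dE$ is entire. It vanishes for $\omega\ge0$, and hence everywhere.

Put $\omega=-x$, multiply by $e^{zx}$ with $\operatorname{Re}z<0$, and integrate over $x>0$. The double integral converges absolutely by (B1). Changing variables to $s=E-x$ and splitting the integral at $s=0$, we find
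$$
\mathcal Lk(-z)\,G(z)=\int_0^\infty\gamma(s)\int_s^\infty k(E)e^{z(E-s)}dE\,ds .
$$
For $0<\delta\le2$ and $x\ge0$ we have $e^{-\delta x}\le4\delta^{-2}(1+x)^{-2}$. It follows that, for $0<|\operatorname{Re}z|\le2$,
$$
\log|G(z)|\le\log\frac4{(\operatorname{Re}z)^2}+\mathbf 1_{\{\operatorname{Re}z<0\}}\log\frac1{|\mathcal Lk(-z)|}. \tag{11}
$$

**A uniform bound near $\Sigma$.** Choose $\zeta_0$ with $\operatorname{Re}\zeta_0\ge3$ and $\mathcal Lk(\zeta_0)\neq0$. The function $\log|\mathcal Lk|$ is subharmonic and nonpositive. Its value at $\zeta_0$ is therefore at most its Poisson integral over the line $\operatorname{Re}\zeta=\delta$. On $|y|\le T+2$, the Poisson kernel is bounded below uniformly for $0<\delta\le2$. Hence
$$
\int_{-T-2}^{T+2}\log\frac1{|\mathcal Lk(\delta+iy)|}\,dy\le C_1\qquad(0<\delta\le2). \tag{12}
$$

Let $z$ lie at distance $r\in(0,1]$ from $\Sigma$. The function $\log|G|$ is subharmonic on the open disc of radius $r$ about $z$, so $\log|G(z)|$ is at most the average of the right side of (11) over that disc. The first term averages to at most $C_2+2\log(1/r)$. By (12), the second averages to at most $2C_1/(\pi r)$. Thus
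$$
|G(z)|\le e^{C_3/r}.
$$

Now take the contour in (10) at distance $r=(1+|w|)^{-1/2}$ from $\Sigma$. Its length is at most $4T+2\pi$, and on it $|e^{zw}|\le e^{T|\operatorname{Im}w|+r|w|}$. We conclude that
$$
|\gamma(w)|\le C_4\exp\Big(T|\operatorname{Im}w|+(C_3+1)\sqrt{1+|w|}\Big),
$$
which implies (5). ∎

## References

[1] D. Marolf, *Unitarity and holography in gravitational physics*, arXiv:0808.2842; *Holography without strings?*, arXiv:1308.1977.

[2] A. Laddha, S. G. Prabhu, S. Raju and P. Shrivastava, *The holographic nature of null infinity*, arXiv:2002.02448.

[3] C. Chowdhury, O. Papadoulaki and S. Raju, *A physical protocol for observers near the boundary to obtain bulk information in quantum gravity*, arXiv:2008.01740.

[4] C. Chowdhury and O. Papadoulaki, *Recovering information in an asymptotically flat spacetime in quantum gravity*, arXiv:2203.07449.

[5] C. Chowdhury, V. Godet, O. Papadoulaki and S. Raju, *Holography from the Wheeler–DeWitt equation*, arXiv:2107.14802.

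[6] C.-H. Chen, G. Penington, G. Satishchandran and E. Tabor, *Holographic algebras at null infinity*, arXiv:2609.01706.

[7] S. B. Giddings, *On the questions of asymptotic recoverability of information and subsystems in quantum gravity*, arXiv:2112.03207.

[8] H. Geng, D. Jafferis, P. Shrivastava and N. Tata, *The fate of information localizability and holography in quantum gravity*, arXiv:2512.18912.

[9] A. Ashtekar, *Asymptotic Quantization*, Bibliopolis (1987).

[10] H. Reeh and S. Schlieder, Nuovo Cimento **22** (1961) 1051.

[11] J. B. Garnett, *Bounded Analytic Functions*, Academic Press (1981), Chapter II.

[12] A. Laddha, S. G. Prabhu, S. Raju and P. Shrivastava, *Squinting at massive fields from infinity*, arXiv:2207.06406.

[13] K. Prabhu, G. Satishchandran and R. M. Wald, *Infrared finite scattering theory in quantum field theory and quantum gravity*, arXiv:2203.14334.

[14] H.-J. Borchers, Nuovo Cimento **19** (1961) 787; H. Araki, Helv. Phys. Acta **36** (1963) 132.

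[15] J. Dereziński, *Van Hove Hamiltonians: exactly solvable models of the infrared and ultraviolet problem*, Ann. Henri Poincaré **4** (2003) 713.

[16] R. F. Werner, *Quantum harmonic analysis on phase space*, J. Math. Phys. **25** (1984) 1404; J. Kiukas, P. Lahti, J. Schultz and R. F. Werner, *Characterization of informational completeness for covariant phase space observables*, arXiv:1204.3188.

[17] B. Nyman, *On the one-dimensional translation group and semi-group in certain function spaces*, thesis, Uppsala (1950); H. G. Dales, *Banach Algebras and Automatic Continuity*, Oxford University Press (2000), §4.7.

[18] R. P. Boas, *Entire Functions*, Academic Press (1954), Chapter 5.
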